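\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ww}{\mathfrak w}
\newcommand{\pp}{\mathsf p}
\newcommand{\ii}{\mathsf i}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\title{\sc When is Random Surface Growth with a Wall Determinantal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis attached to a birth and death chain a growth process on interlacing arrays with a wall. He proved that it is determinantal if it starts fully packed and the spectral measure of the chain has compact support. We find the exact range of this theorem. For arbitrary positive rates, any deterministic initial array and any positive time, the process is determinantal if and only if the initial array is fully packed and the Stieltjes moment problem of the chain is determinate. In that case, which includes some explosive chains, we compute the correlation kernel along all space-like paths. For every initial array and determinate moment problem we also obtain the joint law of the rightmost particles at arbitrary space-time points.
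\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Determinantal structure and its hypotheses}
The push-block dynamics of Borodin and Ferrari \cite{BF}, discrete relatives of Warren's process \cite{W}, are growth models in $2+1$ dimensions with determinantal correlations. Versions with a wall were solved by Borodin and Kuan \cite{BK}, Cerenzia \cite{C}, and Cerenzia and Kuan \cite{CK}. Assiotis \cite{A} placed these in one family, the \emph{alternating construction}, and expressed its correlation kernel through the orthogonal polynomials of a birth and death chain.

His theorem concerns a single time. It assumes a fully packed initial condition and a compactly supported spectral measure, that is, bounded rates. Both removing compactness and treating other initial conditions are proposed in \cite{A}, and these are the problems addressed here.

Throughout, a point process $\mathcal X$ on a countable set is \emph{determinantal} if there is a complex matrix $K$ with $\PP(A\subset\mathcal X)=\det K_{AA}$ for all finite $A$. No symmetry of $K$ is assumed.

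\subsection{The alternating construction}
Fix arbitrary rates $\lambda(i),\mu(i+1)>0$ for $i\in\mathbb N=\{0,1,\dots\}$, with $\mu(0)=0$. We put position $i$ of the chain at site $2i$, and position $i$ of its Siegmund dual at site $2i+1$. Define
\[
\pi_i=\prod_{k=1}^i\frac{\lambda(k-1)}{\mu(k)},\qquad w_{2i}=\pi_i,\qquad w_{2i+1}=\frac1{\lambda(i)\pi_i},\qquad c_x=\frac1{w_xw_{x+1}} .
\]
Thus $c_{2i}=\lambda(i)$ and $c_{2i+1}=\mu(i+1)$. Set $c_{-1}=0$.

Level $n\ge1$, called $(\lfloor n/2\rfloor,\lceil n/2\rceil)$ in \cite{A}, carries $r_n=\lceil n/2\rceil$ particles $x^n_1>x^n_2>\cdots$ in $L_n=\{x\in\mathbb N:x\equiv n-1 \bmod 2\}$. An \emph{array} is a configuration with $x^{n+1}_i>x^n_i>x^{n+1}_{i+1}$ whenever these are defined. It is \emph{packed} if $x^n_i=n+1-2i$ for all $n,i$.

Every site $(n,x)$, $x\in L_n$, has a right Poisson clock of rate $c_x$ and a left one of rate $c_{x-1}$. Suppose that a clock rings at an occupied site, and let the sign $\pm$ be its direction. If $(n-1,x\pm1)$ is occupied, the move is blocked. Otherwise the maximal string of particles $(n,x),(n+1,x\pm1),(n+2,x\pm2),\dots$ moves by $\pm2$. We do not exclude explosion: \emph{a particle that reaches infinity stays there}.

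Let $X^n(t)$ be the set of finite positions on level $n$, and let $\Xi^t=\{(n,x):x\in X^n(t)\}$.

Define polynomials by $Q_0=1$ and
\[
-sQ_i=\mu(i)Q_{i-1}-(\lambda(i)+\mu(i))Q_i+\lambda(i)Q_{i+1},\qquad \hat Q_i=\sum_{k\le i}\pi_kQ_k ,
\]
and write $q_{2i}=Q_i$, $q_{2i+1}=\hat Q_i$. By Karlin and McGregor \cite{KM1} there is a probability measure $\ww$ on $[0,\infty)$ with $\int Q_iQ_j\,d\ww=\delta_{ij}/\pi_i$. It is unique, that is, the Stieltjes moment problem is determinate, if and only if
\begin{equation}\tag{D}
\sum_{x\ge0}w_x=\sum_{i\ge0}\Big(\pi_i+\frac1{\lambda(i)\pi_i}\Big)=\infty .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Take arbitrary positive rates, a deterministic initial array, and $t>0$. Then $\Xi^t$ is determinantal if and only if the initial array is packed and \textup{(D)} holds.
\end{thm}

Condition (D) holds for every non-explosive chain. It also holds for some explosive ones, such as $\lambda(i)=2(i+1)^2$, $\mu(i)=i^2$.

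\subsection{The correlation kernel and a scaling limit}

\begin{thm}\label{kernel}
Assume \textup{(D)} and start from the packed array.

\textup{(i)} Let $n_1\ge\dots\ge n_J$ and $0\le t_1\le\dots\le t_J$. Then $\{(j,x):x\in X^{n_j}(t_j)\}$ is determinantal with kernel
\[
\mathcal K(j,x;k,y)=\frac{w_x}{2\pi\ii}\int q_x(s)\,s^{\lfloor n_j/2\rfloor+1}e^{-t_js}\oint\frac{q_y(u)\,e^{t_ku}}{u^{\lceil n_k/2\rceil}(s-u)}\,du\;d\ww(s).
\]
The positively oriented contour encloses $0$, and it encloses $s$ exactly when $j>k$. At $s=0$ the outer integrand is defined by continuity.

\textup{(ii)} For $0<t<t'$, the disjoint union of $\Xi^t$ and $\Xi^{t'}$ is not determinantal.
\end{thm}

For equal times and compact support, taking the residue at $u=s$ turns (i) into the formula of \cite{A}. Part (ii) shows that the space-like ordering in (i) cannot simply be dropped. The limit near the wall found in \cite{A} now extends to all rates satisfying (D).

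\begin{cor}\label{limit}
In Theorem \ref{kernel}\textup{(i)} let $n_j=2\lfloor N\eta\rfloor+\nu_j$ and $t_j=N\tau+\tau_j$, where $\eta,\tau>0$ and $\nu_j,\tau_j$ are fixed. Put $\alpha=\eta/\tau$. As $N\to\infty$, $\mathcal K(j,x;k,y)$ tends to
\[
w_x\int q_x(s)q_y(s)\,s^{\lfloor\nu_j/2\rfloor+1-\lceil\nu_k/2\rceil}e^{(\tau_k-\tau_j)s}\Big[\one_{s<\alpha}+\tfrac12\one_{s=\alpha}-\one_{j>k}\Big]d\ww(s).
\]
\end{cor}

For $\lambda(i)=i+\beta$ and $\mu(i)=i$, the measure $\ww$ is a Gamma law. A single level then converges to a discrete Laguerre ensemble of Borodin and Olshanski \cite{BO}, a case that compactness excludes.

\subsection{Arbitrary initial conditions}
Let $Z_n(t)\le\infty$ be the position of the rightmost particle of level $n$, and let $z_n=Z_n(0)$. This \emph{edge} is an inhomogeneous PushASEP with a wall. Despite Theorem \ref{main}, it can be solved from every initial condition. The formula uses a few auxiliary sites behind the wall.

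Put $w_x=1$ for $x<0$ and $\Lambda_n=\{1-n,3-n,5-n,\dots\}$. For $f:\mathbb Z\to\mathbb C$ let
\[
(\partial f)(x)=\frac{\one_{x\ge0}f(x+1)-f(x-1)}{w_x}.
\]
Let $\one_n$ be the indicator of $\Lambda_n\cap[-1,\infty)$. Define functions $h^n_l$ supported on $\Lambda_n$ by $h_l^n=0$ for $n<l$, $h_l^l=\one_l$, and
\[
\partial h^n_l=h^{n-1}_l,\qquad h^n_l(z_n)=0\qquad(n>l).
\]
Their values are finite iterated sums of the weights. Set
\[
\Phi_l^{n,t}=\sum_{m\ge0}\frac{(-t)^m}{m!}\,h_l^{n-2m}.
\]

Next let $\pp_{2i}(\zeta)=Q_i(-\zeta^2)$ and $\pp_{2i+1}(\zeta)=\zeta\hat Q_i(-\zeta^2)$ for $i\ge0$, and let $\pp_y(\zeta)=\zeta^y$ for $y<0$. Let $\sigma$ be the symmetric law on the imaginary axis under which $-\zeta^2$ has law $\ww$. For $F$ with at most a pole at $0$, let $F_+$ be $F$ minus its principal part there. Put
\[
\ell_x(F)=[\zeta^x]F\quad(x<0),\qquad \ell_x(F)=\int F_+(\zeta)\,\pp_x(-\zeta)\,d\sigma(\zeta)\quad(x\ge0),
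\]
\[
G_{d,t}(x,y)=w_y\,\ell_x\big(e^{t\zeta^2}(-\zeta)^d\,\pp_y(\zeta)\big),\qquad d\in\mathbb Z,\ t\ge0 .
\]
Given $0\le t_1\le\dots\le t_J$ and levels $n_1,\dots,n_J$ in \emph{any} order, define for $x\in\Lambda_{n_j}$, $y\in\Lambda_{n_k}$
\[
\mathsf K_z(j,x;k,y)=-\one_{j<k}\,G_{n_k-n_j,\,t_k-t_j}(x,y)+\sum_{l=1}^{n_j}\Phi_l^{n_j,t_j}(x)\,G_{n_k-l,\,t_k}(z_l,y).
\]

\begin{thm}\label{edge}
Assume \textup{(D)}. For every initial array and all $a_1,\dots,a_J\in\mathbb N$,
\[
\PP\big(Z_{n_j}(t_j)\le a_j,\ 1\le j\le J\big)=\oint\!\cdots\!\oint\det(1+\mathsf K_z\,g)\prod_{j=1}^J\frac{d\theta_j}{2\pi\ii\,\theta_j^{n_j}(\theta_j-1)} .
\]
The contours are $|\theta_j|=2$, the determinant is over the finite set $\{(j,x):x\in\Lambda_{n_j},\ x\le a_j\}$, and $g$ is diagonal with entries $g(j,x)=\theta_j-1$.
\end{thm}

\subsection{Earlier work and remaining questions}
The later papers \cite{A2,A3} treat inhomogeneous pure-birth dynamics with bounded rates. In \cite{A3} the edge systems with general initial data are shown to be marginals of signed determinantal measures. Multi-time correlations for the Jacobi rates, which are bounded, are studied by Kuan \cite{K}. We know of no earlier version of the ``only if'' part of Theorem \ref{main}, or of Proposition \ref{rigid}, on which it rests.

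Several tools in the positive results are borrowed. Formula \eqref{schutz} is of the type found by Sch\"utz \cite{S}; see also \cite{W,BF2}. Determinants of this type with a wall, and time reversal of an array with push-block interactions, appear for Brownian motions in the work of FitzGerald and Warren \cite{FW}. The functions $h_l^n$ adapt the biorthogonalization of Matetski, Quastel and Remenik \cite{MQR}, which was extended to particle-dependent speeds in \cite{MR}. The $\theta$-integrals follow Johansson and Rahman \cite{JR1,JR2}; Liu \cite{L} obtained multi-time formulae for TASEP by another route. Lemma \ref{EM} is a form of the Eynard--Mehta computation \cite{BR}. The preservation of Gibbs laws in Proposition \ref{reverse} is proved in \cite{A} when infinity is a natural boundary.

We do not classify random initial laws. Nor do we decide which individual pairs of levels in time-like position are determinantal.

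\subsection{Contents of the paper}
Section 2 constructs the dynamics and reverses them in time. Section 3 collects the algebra of $\partial$. Theorem \ref{edge} is proved in Section 4. Theorem \ref{kernel}(i), which contains the ``if'' part of Theorem \ref{main}, and Corollary \ref{limit} are proved in Section 5. Section 6 proves the negative statements. An approximation argument is left to the Appendix.

\section{Push-block dynamics}

\subsection{General facts}
The first $n$ levels evolve autonomously. A jump from a given site can be caused by only finitely many clocks. Hence at the first explosion time of these levels, each particle has either made finitely many jumps or tends to infinity. We leave the latter particles at infinity and restart. This happens finitely often, so the process is defined for all times.

\emph{For $t>0$, every finite array with $n$ levels has positive probability.} Indeed, we reach the packed array by packing levels $1,2,\dots$ in turn. From there we reach any array by moving $x_1^n,x_1^{n-1},\dots$ into place, then $x_2^n,x_2^{n-1},\dots$, and so on.

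\emph{Common clocks preserve the coordinatewise order of two arrays.} Suppose that $x^k_i=x$ jumps to the right in the smaller array. In the larger array the same particle is either already at $x+2$ or beyond, or is at $x$ and is not blocked. In both cases interlacing puts $x_i^{k+j}$ at $x+j+2$ or beyond after the ring. Left jumps are symmetric, and the order passes to limits at explosion times.

Call the rates \emph{tame} if $c_x=1$ for all large $x$. The next result is proved in the Appendix.

\begin{prop}\label{trunc}
Assume \textup{(D)}. Replace $c_x$ by $1$ for $x>M$, and mark the resulting objects with a subscript $M$.

\textup{(i)} There is a coupling such that, for the trajectory $Y$ of any particle and all $R,T$, the probability that $Y_M\wedge R=Y\wedge R$ on $[0,T]$ tends to $1$.

\textup{(ii)} $\int\varphi\,d\ww_M\to\int\varphi\,d\ww$ for continuous $\varphi$ of polynomial growth.
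\end{prop}

Each entry of $\mathcal K$, $G_{d,t}$ and $\mathsf K_z$ is built from finitely many rates and finitely many integrals as in (ii). It therefore suffices to prove Theorem \ref{kernel}(i), Theorem \ref{edge} and formula \eqref{schutz} below for tame rates.

\subsection{Time reversal and Gibbs laws}
For an array $\bx$ put $W_n(\bx)=\prod_{k\le n}\prod_iw_{x^k_i}$. The \emph{Gibbs law} with top level $x$ gives probability $W_{n-1}(\bx)/H_n(x)$ to each $n$-level array with $x^n=x$, where $H_n(x)$ is the normalization. Let $p_t$ be the minimal transition function of a free particle, killed if it jumps to $-1$. It is reversible with respect to $w$.

We define the \emph{downward chain} on $n$-level arrays with the same rates. A jump from $(k,x)$ is now blocked by $(k+1,x\pm1)$, and it moves the maximal string $(k,x),(k-1,x\pm1),\dots$. The chain is killed when a particle of level $n$ attempts to jump onto another particle of that level or onto $-1$. Let $P^\downarrow_t$ be its minimal transition function.

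\begin{prop}\label{reverse}
For arbitrary rates and finite $n$-level arrays $\bz,\bx$,
\begin{equation}\label{dual}
W_n(\bz)\,\PP_{\bz}\big(X^{\le n}(t)=\bx\big)=W_n(\bx)\,P_t^\downarrow(\bx,\bz).
\end{equation}
Consequently, starting from the Gibbs law with top level $\nu$,
\begin{equation}\label{gibbs}
\PP\big(X^{\le n}(t)=\bx\big)=\frac{W_{n-1}(\bx)}{H_n(\nu)}\det\big[p_t(\nu_i,x^n_j)\big].
\end{equation}
\end{prop}

\begin{proof}
In either chain, a move that is neither blocked nor fatal shifts a string across no other particle of an adjacent level. Such a move is undone by a move of the other chain, initiated at the opposite end of the string.

Suppose the string $(k,x),\dots,(l,y)$ moves to the right. Then $W_n$ is multiplied by
\[
\frac{w_{y+1}w_{y+2}}{w_xw_{x+1}}=\frac{c_x}{c_{y+1}},
\]
which is the rate of the move divided by the rate of its reversal. The same holds for left moves. The total rates out of a state, killing included, also agree. Indeed, each pair of particles $(k,x),(k+1,x')$ with $|x-x'|=1$ blocks exactly one clock in each chain, of rate $1/(w_xw_{x'})$. Reversing each path with finitely many jumps gives \eqref{dual}.

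The top level of the downward chain consists of independent free particles killed on collision, and the lower levels cannot explode before it does. By the Karlin--McGregor formula \cite{KM2}, the sum of $P^\downarrow_t(\bx,\bz)$ over $\bz$ with top level $\nu$ is $\det[p_t(x^n_j,\nu_i)]$. Summing \eqref{dual} and using reversibility gives \eqref{gibbs}.
\end{proof}

\section{A square root of the generator}
Summing the recurrence for $Q_i$ gives $s\hat Q_i=\lambda(i)\pi_i(Q_i-Q_{i+1})$. Together with the definition of $\hat Q_i$, this implies
\begin{equation}\label{rec}
w_y\,\zeta\,\pp_y=\pp_{y+1}-\one_{y\ge1}\pp_{y-1}\quad(y\in\mathbb Z),\qquad \int s\,\hat Q_i\hat Q_j\,d\ww=\frac{\delta_{ij}}{w_{2i+1}} .
\end{equation}
The map $f\mapsto\hat f=\sum_yw_yf(y)\pp_y$ is a bijection from finitely supported functions to Laurent polynomials. By \eqref{rec} and the orthogonality of the $Q_i$,
\[
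\widehat{\partial f}=-\zeta\hat f,\qquad f(x)=\ell_x(\hat f).
\]
So $\partial$ is invertible on finitely supported functions, and $\partial^{-1}$ lowers the maximum of the support. Negative powers of $\partial$ always refer to this inverse.

For the rest of this section the rates are tame. Then $w$ is bounded above and below, and $\ww$ has compact support. Let $V_n$ be the space of functions supported on $\Lambda_n$ that grow at most exponentially. For $n\ge2$ the operator $\partial$ maps $V_n$ onto $V_{n-1}$. For $n\ge1$ its kernel in $V_n$ is spanned by $\one_n$. Moreover
\begin{equation}\label{gen}
\partial^2f(x)=c_x\big(f(x+2)-f(x)\big)+c_{x-1}\big(f(x-2)-f(x)\big)
\end{equation}
for $x\ge1$, and also for $x=0$ if $f(-2)=0$. For $x<0$ we have $\partial^2f(x)=f(x-2)$.

The operators $P_t=e^{t\partial^2}$, $t\in\mathbb R$, act on each $V_n$, and their rows decay faster than exponentially. Expanding the exponential gives
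\[
G_{d,t}(x,y)=(P_t\partial^d\delta_y)(x),\qquad \Phi_l^{n,t}=P_{-t}h_l^n .
\]

Fix $N\ge\max_jn_j$. For $f=(f_1,\dots,f_N)\in V_N^N$ put
\[
D[f](y)=\det\big[(\partial^{N-i}f_l)(y_i)\big]_{i,l=1}^N .
\]
Operators act on such tuples componentwise. Write $h=(h_1^N,\dots,h_N^N)$. By triangularity, $D[h](y)=1$ for every edge configuration $y$.

\begin{lem}\label{EM}
Let $g_j$ be finitely supported functions on $\Lambda_{n_j}$, acting by multiplication. Put $g(j,x)=g_j(x)$ and $\Theta_j=1+\partial^{n_j-N}g_j\partial^{N-n_j}$. Then
\[
D\big[P_{t_1}\Theta_1P_{t_2-t_1}\Theta_2\cdots P_{t_J-t_{J-1}}\Theta_Jh\big](z)=\det(1+\mathsf K_z\,g).
\]
\end{lem}

\begin{proof}
The $h^N_l$ form a basis of $V_N\cap\ker\partial^N$, on which $P_{-t_J}$ is unipotent. We may therefore replace $h$ by $P_{-t_J}h$. The operator applied to $h$ becomes the ordered product
\[
\prod_{j=1}^J\big(1+P_{t_j}\partial^{n_j-N}g_j\partial^{N-n_j}P_{-t_j}\big).
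\]
Introduce the matrices $\Phi(j,x;l)=\Phi_l^{n_j,t_j}(x)$ and $\Psi(i;k,y)=G_{n_k-i,t_k}(z_i,y)$. Then $\mathsf K_z=\Phi\Psi-T$, where $T$ is strictly block upper triangular. Expanding the product and using $h_l^i(z_i)=\delta_{il}$, we find that the matrix defining $D$ is $1+\Psi g(1-Tg)^{-1}\Phi$. Since $\det(1-Tg)=1$, its determinant is $\det(1-Tg+\Phi\Psi g)$.
\end{proof}

\section{The edge from an arbitrary initial condition}
The edge is a Markov chain. The particle $Z_i$ pushes $Z_{i+1},Z_{i+2},\dots$ when it jumps to the right, and it is blocked by $Z_{i-1}$ when it jumps to the left. We continue with tame rates.

\begin{lem}\label{evolve}
For $f\in V_N^N$ and every edge configuration $y$, we have $\EE_y\,D[f](Z(t))=D[P_tf](y)$.
\end{lem}

\begin{proof}
Write $R_i=\partial^{N-i}f$ for the $i$-th row, as a function of position. Only $y_1$ can equal $0$, and $R_1(-2)=0$. Hence by \eqref{gen}, $D[P_tf]$ solves the backward equation of $N$ free particles at every edge configuration.

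For $x\ge0$ we have $R_{i+1}(x+1)-R_{i+1}(x-1)=w_xR_i(x)$. So when $y_i=x$, the determinant takes the same value at $y_{i+1}=x-1$ and at $y_{i+1}=x+1$. It follows that a left jump which should be blocked contributes nothing. Applying the identity along a string shows that a right jump gives the same value with or without its pushes.

Thus $D[P_tf]$ solves the backward equation of the edge. It grows at most exponentially, and the rates and jumps are bounded. Therefore $D[P_{t-s}f](Z(s))$, $0\le s\le t$, is a martingale.
\end{proof}

\begin{lem}\label{cut}
Let $n\le N$ and $\Theta=1+(\theta-1)\partial^{n-N}\one_{\le a}\partial^{N-n}$. For every edge configuration $y$,
\[
\one_{y_n\le a}\,D[f](y)=\oint_{|\theta|=2}D[\Theta f](y)\,\frac{d\theta}{2\pi\ii\,\theta^n(\theta-1)} .
\]
\end{lem}

\begin{proof}
Row $i$ of $D[\Theta f](y)$ is $R_i(y_i)+(\theta-1)\,\partial^{n-i}(\one_{\le a}R_n)(y_i)$. If $y_n\le a$ and $i\le n$, then $y_i+n-i\le a$, and this row equals $\theta R_i(y_i)$. If $y_n>a$ and $i\ge n$, it equals $R_i(y_i)$.

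So the polynomial $\theta\mapsto D[\Theta f](y)$ is divisible by $\theta^n$ in the first case and has degree less than $n$ in the second. Its value at $1$ is $D[f](y)$, and the integral is the sum of its coefficients of degree at least $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Start from $1=D[h]$ at time $t_J$. Work backwards with the Markov property, applying Lemmas \ref{cut} and \ref{evolve} alternately. Then use Lemma \ref{EM} with $g_j=(\theta_j-1)\one_{\le a}$.
\end{proof}

We shall also need the transition probabilities of the edge:
\begin{equation}\label{schutz}
\PP\big(Z_l(t)=y_l,\ 1\le l\le N\big)=\det\big[G_{l-i,t}(z_i,y_l)\big]_{i,l=1}^N .
\end{equation}
By Lemma \ref{evolve} with $f_l=\partial^{l-N}\delta_{y_l}$, it suffices to check this at $t=0$. If $z_N<y_N$, the last column vanishes. If $z_N\ge y_N$, the last row is $(0,\dots,0,\one_{z_N=y_N})$. Induction on $N$ finishes the check. By Proposition \ref{trunc}, \eqref{schutz} holds whenever (D) does.

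\section{Correlation kernels}

\subsection{Proof of Theorem \ref{kernel}(i)}
Let the rates be tame, let $z_i=i-1$, and take $N=n_1$.

\paragraph{The generating functional.}
We first show that, for finitely supported functions $g_j$ on $L_{n_j}$,
\begin{equation}\label{genfun}
\EE\prod_{j=1}^J\ \prod_{x\in X^{n_j}(t_j)}\big(1+g_j(x)\big)=\det(1+\mathsf K_z\,g).
\end{equation}
For a configuration $x$ on level $n$, let $\bar x_1<\dots<\bar x_n$ list the points of $x$ together with the negative points of $\Lambda_n$. For $f\in V_N^N$ put
\[
F_n[f](x)=\frac{\varepsilon_n}{H_n(x)}\det\big[(\partial^{N-n}f_l)(\bar x_i)\big]_{i,l=1}^n .
\]
For suitable signs $\varepsilon_n$, with $\varepsilon_1=1$, the following three rules hold.

\begin{enumerate}
\item Multiplication by $\prod_i(1+g_j(x_i))$ turns $F_{n_j}[f]$ into $F_{n_j}[\Theta_jf]$.
\item Starting from the Gibbs law with top level $x$, we have $\EE F_n[f](X^n(t))=F_n[P_tf](x)$.
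\item If $\partial^{N-n}f_n=\one_n$, the mean of $F_{n-1}[f]$ under that Gibbs law is $F_n[f](x)$.
\end{enumerate}

Rule 1 is immediate. Rule 2 follows from \eqref{gibbs} and the Cauchy--Binet formula. Indeed, $P_t(x,y)=0$ for $x<0\le y$, the block of $P_t$ on the negative sites is unitriangular, and its block on $L_n$ is $p_t$.

For Rule 3 write $\varphi=\partial^{N-n}(f_1,\dots,f_{n-1})$. The row at a site $v\le-2$ is $(-\partial\varphi(v+1),0)$, and the sites $v+1$ run over the negative points of $\Lambda_{n-1}$. The row at a site $v\ge-1$ is $(\varphi(v),1)$. Subtract consecutive rows of the second kind, using
\[
\varphi(v')-\varphi(v)=\sum_{y\in L_{n-1},\ v<y<v'}w_y\,\partial\varphi(y).
\]
Expansion along the last column and multilinearity give the weighted sum over the configurations of level $n-1$ that interlace with $x$. The sign depends only on $n$, and it determines $\varepsilon_n$.

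The hypothesis of Rule 3 holds for $f=h$, so $F_n[h]=1$. It is preserved by $P_t$, and by $\Theta_j$ whenever $n_j<n$.

Let $v_j(x)$ be the expectation of the factors with index at least $j$ in \eqref{genfun}, when the first $n_j$ levels at time $t_j$ have the Gibbs law with top level $x$. Then $v_J=F_{n_J}[\Theta_Jh]$. Mixtures of Gibbs laws are preserved by restriction to fewer levels and, by \eqref{gibbs}, by the dynamics. Rules 2, 3 and 1 therefore give, by downward induction,
\[
v_j=F_{n_j}\big[\Theta_jP_{t_{j+1}-t_j}\Theta_{j+1}\cdots\Theta_Jh\big].
\]
The packed array is itself a Gibbs law. So the left side of \eqref{genfun} is $F_N[P_{t_1}\Theta_1\cdots\Theta_Jh]$, evaluated at the packed level.

The functionals $f\mapsto\partial^{N-i}f(i-1)$ involve only the values of $f$ at $1-N,3-N,\dots,N-1$. Hence $D[f](z)$ is a constant multiple of $F_N[f]$ at the packed level. Taking $f=h$ shows that the constant is $1$. Lemma \ref{EM} now gives \eqref{genfun}, so the restriction of $\mathsf K_z$ to nonnegative sites is a correlation kernel.

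\paragraph{The integral formula.}
Let $\Pi_nf=\sum_{l\le n}(\partial^{n-l}f)(l-1)\,h_l^n$. This is a projection of $V_n$ onto $V_n\cap\ker\partial^n$. With $m=n_j$ and $n=n_k$,
\[
\mathsf K_z(k,y;j,x)=(A\delta_x)(y),\qquad A=P_{-t_k}(\Pi_n-\one_{j>k})P_{t_j}\partial^{m-n}.
\]
If $m<n$, then $j>k$, and $(\Pi_n-1)P_{t_j}$ vanishes on $V_n\cap\ker\partial^n$. We may then read $\partial^{m-n}f$ as \emph{any} preimage of $f$ in $V_n$. Choosing preimages by summation from the wall shows that $A$ is defined on $V_m$ and is continuous in exponentially weighted supremum norms.

For $u\ne0$ let $\mathbf q^n(u)$ be the function $y\mapsto(-u)^{-r_n}q_y(u)\one_{y\in L_n}$. By \eqref{rec},
\[
\partial\mathbf q^n(u)=\mathbf q^{n-1}(u),\qquad P_t\mathbf q^n(u)=e^{-tu}\mathbf q^n(u).
\]
The principal part of $\mathbf q^n$ at $0$ is annihilated by $\partial^n$, because $\mathbf q^0$ has no pole. The regular part is annihilated by $\Pi_n$, because $\deg q_{l-1}<r_l$. So $\Pi_n$ extracts the principal part, and for $s>0$
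\[
A\,\mathbf q^m(s)=\frac{e^{-t_js}}{2\pi\ii}\oint\frac{e^{t_ku}\,\mathbf q^n(u)}{s-u}\,du ,
\]
with the contour described in the theorem. By orthogonality, for $x\in L_m$,
\[
\delta_x=(-1)^{r_m}w_x\int q_x(s)\,s^{\lfloor m/2\rfloor+1}\,\mathbf q^m(s)\,d\ww(s),
\]
and the integrand extends continuously to $s=0$. Applying $A$ gives
\[
\mathsf K_z(k,y;j,x)=(-1)^{r_m-r_n}\,\mathcal K(j,x;k,y).
\]
Transposition and diagonal conjugation preserve principal minors. \qed

\subsection{Proof of Corollary \ref{limit}}
Put $b=\lceil n_k/2\rceil$ and $d=\lfloor n_j/2\rfloor+1-b$. The integer $d$ does not depend on $N$. A monomial $u^i$ of $q_y(u)$ contributes to $\mathcal K$ the term
\[
w_x\int q_x(s)\,s^{d+i}e^{(t_k-t_j)s}\big[\PP(\mathrm{Poi}(t_ks)<b-i)-\one_{j>k}\big]\,d\ww(s),
\]
where $\mathrm{Poi}$ denotes a Poisson variable. The probability tends to $\one_{s<\alpha}+\frac12\one_{s=\alpha}$.

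If $j\le k$, then $d\ge0$, and the exponential times the bracket is at most $(t_k/t_j)^b$, which is bounded. If $j>k$, the exponential is at most $1$. In that case Markov's inequality for factorial moments gives $\PP(\mathrm{Poi}(t_ks)\ge b-i)\le C_ms^m$ for each $m\ge0$ and all large $N$. Dominated convergence applies in both cases. \qed

\section{Obstructions to determinantal structure}

\subsection{What interlacing forces on a kernel}
Fix $t>0$ and an even level $n=2r\ge8$. The rates and the initial array are arbitrary. Write $X^m=X^m(t)$, and let $y$ denote an $r$-point subset of $L_n$. The next proposition uses only that the levels interlace and that all finite arrays are possible. In particular, given $X^n=y$, a site $(n\pm1,x)$ is surely occupied if and only if $\{x-1,x+1\}\cap\mathbb N\subset y$.

\begin{prop}\label{rigid}
Let $\mathcal X$ be a determinantal process that consists of the first $n+1$ levels of $\Xi^t$ and possibly further sites. Call a site outside level $n$ \emph{sensitive} if its occupation probability given $X^n=y$ is not constant in $y$.

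\textup{(a)} The sensitive sites fall into two classes which are independent given $X^n=y$, for every $y$. One class contains level $n+1$. The other contains level $n-1$ and the sites $(m,m+1)$, $m<n$.

\textup{(b)} Let $y'$ arise from $y$ by moving a particle from $x-1$ to $x+1$, where $x\ge4$. There is a constant $\gamma$ such that
\begin{equation}\label{flip}
\PP(X^n=y',E)=\gamma\,\PP(X^n=y,E)
\end{equation}
for all events $E$ that depend only on $X^{n+1}$ and imply $x\notin X^{n+1}$.
\end{prop}

\begin{proof}
Let $K$ be a kernel and let $L$ be the set of sites of level $n$. For $B\subset L$ with $|B|\le r$, the Schur complement $K^B=K-K_{\cdot B}K_{BB}^{-1}K_{B\cdot}$ is a kernel, off $B$, for $\mathcal X$ conditioned to contain $B$. Every principal minor of $K^y$ that includes a site of $L\setminus y$ vanishes.

\emph{Step 1: two classes.}
Let $|B|=r-1$. On $L\setminus B$ the matrix $K^B$ has nonzero diagonal and vanishing principal minors of orders two and three. Scale its rows so that the diagonal is $1$. Opposite entries are then reciprocal, and the product $\kappa$ around any triangle satisfies $\kappa+\kappa^{-1}=2$. So $\kappa=1$, and $K^B(u,v)=\phi(u)\psi(v)$ on $L\setminus B$ with nonvanishing $\phi,\psi$. In particular $K_{LL}$ has rank $r$.

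For $\xi\notin L$ define functions on $L\setminus B$ by
\[
f_\xi(v)=K^B(\xi,v)/\psi(v),\qquad g_\xi(v)=K^B(v,\xi)/\phi(v).
\]
For $y=B\cup\{u\}$, $v\in L\setminus y$ and $\xi,\omega\notin L$ we have
\begin{equation}\label{schur}
\begin{gathered}
K^y(\xi,\omega)=K^B(\xi,\omega)-f_\xi(u)g_\omega(u),\\
K^y(\xi,v)=\psi(v)\big(f_\xi(v)-f_\xi(u)\big),\qquad K^y(v,\xi)=\phi(v)\big(g_\xi(v)-g_\xi(u)\big).
\end{gathered}
\end{equation}
Let $\mathcal R$ be the set of $\xi\notin L$ for which $K_{\xi L}$ lies in the row space of $K_{LL}$. Define $\mathcal C$ in the same way with columns. For every $B$, these conditions say that $f_\xi$, respectively $g_\xi$, is constant.

Given two nonconstant functions on a set, there is a pair $u,v$ that both of them separate. If $\xi\notin\mathcal R\cup\mathcal C$, such a pair for $f_\xi,g_\xi$ makes the minor of $K^y$ on $\{v,\xi\}$ nonzero. This is impossible, so every site outside $L$ lies in $\mathcal R\cup\mathcal C$.

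If $\xi\in\mathcal R$ and $\omega\in\mathcal C$, then by \eqref{schur} the entry $K^y(\xi,\omega)$ is unchanged when one point of $y$ is changed. It is therefore independent of $y$. Taking $\xi=\omega$ shows that a sensitive site lies in exactly one of $\mathcal R$ and $\mathcal C$.

Now let $\xi\in\mathcal R$ and $\omega\in\mathcal C$ be sensitive, and choose $u,v$ separated by both $g_\xi$ and $f_\omega$. The minor of $K^y$ on $\{v,\xi,\omega\}$ equals $K^y(v,\xi)K^y(\xi,\omega)K^y(\omega,v)$, and it vanishes. Hence $K^y(\xi,\omega)=0$, for this $y$ and so for all $y$. Thus $K^y$ is block triangular on the sensitive sites, which gives the conditional independence.

\emph{Step 2: sites in a common class.}
All sites of levels $n\pm1$ are sensitive, since they are surely occupied for some $y$ but not for all. The sites $(m,m+1)$, $m<n$, are sensitive too, since they are vacant when $y$ is packed.

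If $\min y>x+2$, then on either level $n\pm1$ each of the sites $x$ and $x+2$ can be occupied, but not both. They are thus dependent, so each of these levels lies in a single class.

Let $y^*$ be the packed configuration with its rightmost particle moved to $n+1$. Given $X^n=y^*$, the events that $(m,m+1)$ is occupied increase with $m<n$, and their probabilities lie in $(0,1)$. So all these sites are in the class of level $n-1$.

\emph{Step 3: a linear relation.}
Suppose that a level $m\in\{n-1,n+1\}$ lies in $\mathcal R$. Let $\xi=(m,x)$ with $x\ge4$, and put $a=(n,x-1)$, $b=(n,x+1)$. In this step $B$ and $y$ range over sets containing $a$ and $b$.

We have $K^y(\xi,\xi)=1$ for all these $y$, and $g_\xi$ is nonconstant. By \eqref{schur}, $f_\xi=0$ for every $B$. So when $K_{\xi L}$ is expanded in the rows indexed by $y$, only $a$ and $b$ can occur:
\[
K_{\xi L}=\alpha K_{aL}+\beta K_{bL}.
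\]
Hence $K^y(\xi,\omega)=K(\xi,\omega)-\alpha K(a,\omega)-\beta K(b,\omega)$, which does not depend on $y$. A surely occupied site is uncorrelated with all others, so
\begin{equation}\label{sure}
K^y(\xi,\omega)\,K^y(\omega,\xi)=0\qquad(\omega\ne\xi).
\end{equation}

Let $\omega\in\mathcal R$ be a site of level $n\pm1$ whose position is not $x$. Suppose that $K^y(\xi,\omega)\neq0$. Then $K^y(\omega,\xi)=0$ for all $y$, so $f_\omega=0$ for all $B$ by \eqref{schur}. This makes $K^y(\omega,\omega)$ constant over $y\supset\{a,b\}$. But $r\ge4$ and $x\ge4$, so some such $y$ force $\omega$ to be occupied and others do not. Therefore $K^y(\xi,\omega)=0$. We have shown that
\begin{equation}\label{row}
K(\xi,\omega)-\one_{\omega=\xi}=\alpha K(a,\omega)+\beta K(b,\omega)
\end{equation}
for all $\omega$ on levels $n$ and $m$.

If both levels $n\pm1$ lie in $\mathcal R$, apply \eqref{sure} to the two sites $(n\pm1,x)$. It shows that, for at least one choice of $m$, relation \eqref{row} holds on all three levels.

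\emph{Step 4: moving one particle.}
Let $a\in y$, $b\notin y$, and let $y'$ be $y$ with $a$ replaced by $b$. Let $F\subset\mathcal R$ be a finite set that contains $\xi$ and on which \eqref{row} holds. Let $E$ be the event that the set of vacant sites of $F$ is a given $F_0\ni\xi$. Then
\[
\PP(X^n=y,E)=(-1)^{|F_0|}\det(K-\one_{F_0})_{y\cup F},
\]
and similarly for $y'$. Restricted to $L$, all rows involved lie in the row space of $K_{LL}$. So the columns indexed by $y'$ are those indexed by $y$ times $K_{yy}^{-1}K_{yy'}$. Let $d$ be the determinant of this matrix.

Let $\Delta$ be the signed determinant displayed above, with row $\xi$ replaced by $K(b,\cdot)$. By \eqref{row},
\[
\PP(X^n=y,E)=\beta\Delta,\qquad \PP(X^n=y',E)=-\alpha d\,\Delta .
\]
The case $F=\{\xi\}$ shows that $\beta\ne0$. So \eqref{flip} holds for these events, with $\gamma=-\alpha d/\beta$. Transposing $K$ exchanges $\mathcal R$ and $\mathcal C$, so we may always assume that level $n+1$ lies in $\mathcal R$. This proves (b) for cylinder events, and hence in general.

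Finally, suppose that both levels $n\pm1$ are in the same class, say $\mathcal R$. Choose $m$ as at the end of Step 3, and let $m'$ be the other level. Take $y$ as above with $\max y>x+1$. Let $E$ say that $(m,x)$ is vacant while $(m',x)$ and $(m',x+2)$ are occupied. Then $E$ is possible with $y'$ and impossible with $y$, which contradicts \eqref{flip}. This completes (a).
\end{proof}

\subsection{Indeterminate moment problems}

\begin{prop}\label{indet}
If \textup{(D)} fails, then $\Xi^t$ is not determinantal, for any initial array and any $t>0$.
\end{prop}

\begin{proof}
Put $\rho_x=w_{x+1}+w_{x+3}+\cdots$. This function is harmonic for a free particle away from the wall, and it tends to $0$. A free particle started from $b$ therefore hits a site $R<b$ of the same parity with probability $\rho_b/\rho_R$. Killed at $R$, it has Green function
\[
w_x\,(\rho_R-\rho_{b\wedge x})\,\rho_{b\vee x}/\rho_R\le w_x\rho_b .
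\]
Its mean lifetime is thus at most $\rho_b\sum_xw_x$. Conditionally on hitting $R$, the mean is at most $\rho_R\sum_xw_x$. Fix $R$ so large that the latter is below $t/4$. Then the particle hits $R$ by time $t/2$ with probability at least $\rho_b/(2\rho_R)$. For large $b$ it also has positive probability of exploding by time $t/2$ without hitting $R$.

Write $[b]$ for a level that is packed except that its rightmost particle is at $b\le\infty$. Let $n=8$ and $m\in\{n,n+1\}$. Let $\bz$ be the first $m$ levels of the initial array, and take $R>z_{n+1}$. We claim that
\[
C^{-1}\rho_b\le P_t^\downarrow(\bx,\bz)\le C\rho_b
\]
for all arrays $\bx$ with top level $[b]$, where $R<b<\infty$. The upper bound holds because the rightmost top particle must hit $R$. For the lower bound, let it do so by time $t/2$ while the other top particles stand still. The array then lies in a fixed finite set. From each state in that set, the probability of being at $\bz$ is bounded below, uniformly over times in $[t/2,t]$.

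Let $\mathsf P(a,b)=\PP(X^n=[a],X^{n+1}=[b])$ and $a_0=n-1$. We use \eqref{dual} and sum over the lower levels, whose total weight is bounded since $\sum_xw_x<\infty$. For large $a<b<\infty$ this gives
\[
\mathsf P(a,b)\ge C^{-1}w_aw_b\rho_b,\qquad \mathsf P(a_0,b)\le Cw_b\rho_b,\qquad \mathsf P(a,\infty)\le\PP(X^n=[a])\le Cw_a\rho_a .
\]
If $\Xi^t$ were determinantal, repeated use of Proposition \ref{rigid}(b) would give
\[
\mathsf P(a_0,\infty)\,\mathsf P(a,b)=\mathsf P(a,\infty)\,\mathsf P(a_0,b).
\]
Hence $\mathsf P(a_0,\infty)\le C^3\rho_a\to0$. However, $\mathsf P(a_0,\infty)>0$. Indeed, at time $t/2$ the first $n$ levels may be packed with level $n+1$ equal to $[b]$ for a large $b$. The particle at $b$ may then explode while the others stand still.
\end{proof}

\subsection{Initial arrays that are not packed}

\begin{prop}\label{nonpacked}
If \textup{(D)} holds and the initial array is not packed, then $\Xi^t$ is not determinantal for any $t>0$.
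\end{prop}

\begin{proof}
Level $i$ is packed exactly when $z_i=i-1$. Let $k$ be the first index with $z_k>k-1$. Choose $n=2r\ge\max(8,k)$ and put $N=n+1$. For $0\le m\le n$ define $y^m_l=l-1$ if $l\le m$, and $y^m_l=l+1$ if $m<l\le n$. Consider the matrix
\[
\mathsf M(m,x)=\PP\big(Z_l(t)=y_l^m\text{ for }l\le n,\ Z_N(t)=x\big),\qquad x\in L_N,\ x>N .
\]
On the event $Z_n(t)\le n+1$, level $n$ has only $r+1$ possible configurations. Given one of them, $Z_1(t),\dots,Z_{n-1}(t)$ are determined by the sites $(l,l+1)$. So if $\Xi^t$ is determinantal, Proposition \ref{rigid}(a) gives $\operatorname{rank}\mathsf M\le r+1$. We show that in fact $\operatorname{rank}\mathsf M\ge r+2$.

\emph{Reduction to the last column.}
For a Laurent polynomial $F$ let $\mathcal EF$ be the vector with entries $\ell_{z_i}(e^{t\zeta^2}(-\zeta)^{N-i}F)$, $1\le i\le N$. By \eqref{schutz},
\[
\mathsf M(m,x)=\det\big[\mathcal EF^m_1,\dots,\mathcal EF^m_n,\ \mathcal E(w_x\pp_x)\big],\qquad F_l^m=w_{y_l^m}(-\zeta)^{l-N}\pp_{y^m_l}.
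\]
The $F_l^m$ lie in the $N$-dimensional space $U$ spanned by $\zeta^{1-N},\zeta^{3-N},\dots,\zeta^{N-1}$. For fixed $m$, their degrees are all these exponents except $2m+1-N$. By triangularity, the $N$ products $F_1^m\wedge\dots\wedge F_n^m$ form a basis of $\bigwedge^nU$.

The map $\mathcal E$ is invertible on $U$. Indeed, by \eqref{schutz} its determinant in a suitable basis is the probability that the edge is packed at time $t$, which is positive. Consequently $\operatorname{rank}\mathsf M$ is the dimension of the span of the $N$ entries of the last column, viewed as functions of $x$. These functions are
\[
x\mapsto w_x\int e^{t\zeta^2}\varphi_i(\zeta)\,\pp_x(\zeta)\,d\sigma(\zeta),\qquad \varphi_i=\zeta^{N-i}\pp_{z_i},
\]
where each $\varphi_i$ is an even polynomial.

\emph{Removal of time.}
Polynomials are dense in $L^2(\sigma)$. This follows from two classical facts (see \cite{Si}). First, Stieltjes determinacy of $\ww$ is equivalent to Hamburger determinacy of the symmetric law of $\pm\sqrt s$. Second, polynomials are dense in the $L^2$ space of a Hamburger determinate measure.

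Suppose that a combination $\varphi$ of the $\varphi_i$ gives the zero function of $x$. Then $e^{t\zeta^2}\varphi$ is orthogonal to all but finitely many $\pp_x$, the odd ones by symmetry. So it agrees with a polynomial on the infinite set $\operatorname{supp}\sigma$. For polynomials $A\ne0$ and $B$, the function $e^{-ts}A(s)-B(s)$ has only finitely many real zeros. Hence $\varphi=0$, and
\[
\operatorname{rank}\mathsf M=\dim\operatorname{span}(\varphi_1,\dots,\varphi_N).
\]

\emph{Counting dimensions.}
Since $Q_j(0)=1$, the $r+1$ polynomials $\varphi_i$ with $i$ odd vanish at $0$ to the distinct orders $N-i\le N-1$. It is enough to find a nonzero element of the span that vanishes to order greater than $N-1$.

The $\varphi_i$ with odd $i<k$ have degree $N-1$. They therefore span the even monomials with exponents in $(N-k,N-1]$. Subtracting these, we need only an element of order greater than $N-k$ and degree greater than $N-1$.

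If $k$ is even, $\varphi_k$ is such an element. If $k$ is odd, write $z_k=2a$ and $z_{k+1}=2b+1$, so that $b\ge a\ge1$. Take
\[
\varphi_{k+1}-\hat Q_b(0)\varphi_k=\zeta^{N-k}\big(\hat Q_b-\hat Q_b(0)Q_a\big)(-\zeta^2).
\]
The polynomial in brackets vanishes at $0$. In the basis $(Q_j)$, its coefficient of $Q_a$ is $\pi_a-\sum_{j\le b}\pi_j\neq0$. So the displayed element has order greater than $N-k$ and degree at least $N-k+z_k>N-1$.
\end{proof}

Theorem \ref{kernel}(i) at equal times, together with Propositions \ref{indet} and \ref{nonpacked}, proves Theorem \ref{main}.

\subsection{Two times: proof of Theorem \ref{kernel}(ii)}
Let $n=2r=8$, and let $\xi$ be the site $(n+1,0)$ at time $t'$. Let $\varphi(\bx)$ be the probability that $\xi$ is occupied, given the array $\bx$ at time $t$. It depends only on the levels below $n$ and on the leftmost particles of levels $n$ and $n+1$. By the monotone coupling, $\varphi$ is nonincreasing. Let $\varphi_0$ be its value at the packed array.

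Let $\bx^*$ be the packed array with its whole edge shifted by $2$. Ring the right clocks at $(r+1+j,r-j)$ for $j=1,\dots,r$, in this order. This vacates $(n+1,0)$ if we start from $\bx^*$, while all these moves are blocked in the packed array. With positive probability no other relevant clock rings, so $\varphi(\bx^*)<\varphi_0$. With $y^*$ as in Step 2 above, we obtain
\[
\PP(\xi\text{ occupied}\mid X^n(t)=y^*)<\varphi_0 .
\]
The probability equals $\varphi_0$ if we condition instead on $X^n(t)$ being packed. It also equals $\varphi_0$ if we condition on $X^n(t)=y^*$ and on $X^{n-1}(t)$ being packed. So $\xi$ is sensitive, and it is not conditionally independent of $X^{n-1}(t)$.

Next fix $X^n(t)=y$ with $\min y=3$. Compare two finite configurations of level $n+1$ that differ only in the leftmost particle, which is at $0$ or at $2$. By \eqref{gibbs}, the lower levels have the same conditional law in both cases. The function $\varphi$ is strictly smaller in the second case, since with positive probability nothing moves. So $\xi$ is not conditionally independent of $X^{n+1}(t)$ either.

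If the union were determinantal, $\xi$ could belong to neither class of Proposition \ref{rigid}(a), a contradiction. \qed

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{trunc}]
(ii) Each moment of $\ww$ depends on finitely many rates, so it equals the corresponding moment of $\ww_M$ for large $M$. By (D), every weak limit point of $(\ww_M)$ is $\ww$. Bounded higher moments give uniform integrability.

(i) Use common clocks for the rates $c_x$ with $x\le M$. We argue by induction on the level. Let $A$ and $B$ be the left and right neighbours of $Y$ on the level below, with $A=-\infty$ or $B=\infty$ if there is none. The path of $Y$ is determined by $A$, $B$ and the clocks of its own level.

Take $2\le R<R'<S$ of the same parity as $Y$, with $S>Y(0)$. Let $\tau_S$ be the time at which $Y$ hits $S$. We let $M$, then $S$, then $R'$ tend to infinity. By induction, with probability tending to one, $A_M$ and $B_M$ agree with $A$ and $B$ on $[0,T]$ after truncation at $S+4$. On that event $Y_M=Y$ up to time $\tau_S\wedge T$.

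On $[0,T]$ the path $Y$ is either bounded, or tends to infinity and stays there. So the probability that $\tau_S\le T$ and $\inf_{[\tau_S,T]}Y\le R'$ tends to $0$ as $S\to\infty$. We may thus assume that $\tau_S\le T$ and that $Y$, $B$ and $B_M$ exceed $R'$ on $[\tau_S,T]$. It remains to show that $Y_M\ge R$ there, with high probability.

Let $\Sigma$ be the sum of $w_xw_y$ over $0\le x<y$ such that $y$ has the parity of $Y$ and $x$ does not. Let $\Sigma'$ be the same sum with the parities exchanged. By (D),
\[
\Sigma+\Sigma'=\Big(\sum_iw_{2i}\Big)\Big(\sum_iw_{2i+1}\Big)=\infty .
\]

Suppose first that $\Sigma=\infty$. At time $\tau_S$ start a free particle at $R'$, driven by the same clocks, with right jumps from $R'$ suppressed. As long as $B_M>R'$, this particle lies weakly below $Y_M$. Let $\eta$ be the time it takes to reach $R$. Then $\EE e^{-\eta}=1/f(R)$, where $f(R')=f(R'+2)=1$ and $\partial^2f=f$ on $(R,R']$. Summing twice gives $f\ge1$ and
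\[
f(R)\ge\sum_{R<x<y\le R'}w_xw_y,
\]
with parities as in $\Sigma$. The right side diverges as $R'\to\infty$. Hence $\PP(\eta\le T)\le e^T/f(R)\to0$.

Suppose now that $\Sigma'=\infty$. This is the classical criterion for a free particle with the parity of $Y$, reflected at a fixed left barrier, to be non-explosive. Such a particle dominates $Y$ as long as $A$ stays below the barrier. So $Y$ can explode only together with $A$. Outside an event whose probability tends to $0$ as $S\to\infty$, we therefore have $A>R$ on $[\tau_S,T]$. Then $Y_M>A_M>R$ on this interval.
\end{proof}

\end{document}
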